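\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\wS}{\widetilde S}

\title{\textbf{A Short Proof of the Bonzio--Loi Theorem\\
on Associative Lifts}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonzio and Loi proved that the multiplication of a topological semigroup
lifts associatively to the universal cover if and only if its fundamental
semigroup contains an idempotent, and that any two associative lifts are
isomorphic by a deck transformation. We give a short proof that uses only
the lifting properties of coverings and the interchange law for paths.
Associative lifts correspond to paths from a point to its square that
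commute with that point up to homotopy. Existence and uniqueness both
follow by replacing the base point $a$ by a power: $a^3$ for existence,
and $a^4$ for uniqueness.
\end{abstract}

\section{Introduction}

Let $S$ be a nonempty connected, locally path-connected and semilocally
simply connected topological semigroup, with universal covering
$p:\wS\to S$. A \emph{lift of the multiplication}, or just a \emph{lift},
is a continuous map $\mu:\wS\times\wS\to\wS$ such that
$p(\mu(u,v))=p(u)p(v)$.

Throughout, \emph{paths are taken up to homotopy relative to their
endpoints}, and equality of paths means equality of homotopy classes.
We write $\sigma*\tau$ for concatenation from left to right and
$\bar\sigma$ for the reverse of $\sigma$. Juxtaposition denotes the
\emph{pointwise product} $(\sigma\tau)(t)=\sigma(t)\tau(t)$, and binds
more tightly than $*$. A point also denotes the constant path at that
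point, so $\sigma a$ is the path $t\mapsto\sigma(t)a$.

For $a\in S$, each path $\alpha:a\to a^2$ defines an endomorphism of
$\pi_1(S,a)$,
\[
 \theta_\alpha(\ell)=\alpha*\ell a*\bar\alpha .
\]
These endomorphisms form the \emph{fundamental semigroup} $\Lambda(S,a)$
of Bonzio and Loi. Their main theorem is the following.

\begin{theorem}[{\cite[Theorem A]{BL}}]
Let $a$ be any point of $S$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item An associative lift exists if and only if $\Lambda(S,a)$ contains
an idempotent.
\item If $\mu$ and $\mu'$ are associative lifts, there is a deck
transformation $g$ such that $\mu'(gu,gv)=g\mu(u,v)$ for all $u,v\in\wS$.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
Kahn \cite{Kahn} constructed an associative lift when $S$ itself has an
idempotent. The only proof of the general theorem that we know of is the
original one \cite[Sections 3--4]{BL}. It has the following stages.
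\begin{enumerate}[itemsep=1pt]
\item Each lift is assigned two endomorphisms $\lambda,\rho$ of the deck
group and an associativity defect $d$. The images of $\lambda$ and $\rho$
are shown to commute, with $\lambda^2=\operatorname{Ad}_d\circ\lambda$ and
$\rho^2=\operatorname{Ad}_{d^{-1}}\circ\rho$.
\item The pentagon identity $d^2=\lambda(d)\,d\,\rho(d)$ is proved.
\item The effect of a change of lift on $\lambda,\rho,d$ is computed.
This reduces existence to solving $d=\lambda(c)^{-1}\rho(c)$ for $c$.
\item A normalization lemma solves this equation when $\lambda$ is
idempotent.
\item The semigroup of all the $\lambda$'s is identified with
$\Lambda(S,a)$.
\end{enumerate}
Part (b) is then a computation with the formulas of stages 1 and 3.

\paragraph{What is new.}
Our contribution is a simpler proof of both parts. It has no deck
endomorphisms, no defect to normalize, and no second model of
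$\Lambda(S,a)$. A routine lemma identifies associative lifts with paths
$\alpha:a\to a^2$ satisfying $a\alpha=\alpha a$, for any choice of $a$.
The proof then rests on two observations.
\begin{itemize}[itemsep=1pt]
\item If $\theta_\alpha$ is idempotent, then $a\alpha a$ commutes with
$a$, although $\alpha$ itself need not. This gives an associative lift
directly, using the base point $a^3$.
\item Any two associative lifts are described by one and the same path
at the base point $a^4$.
\end{itemize}
Sections~\ref{sec:paths} and~\ref{sec:proof} contain the whole proof.
Section~\ref{sec:complements} is not needed for it. There we recover the
statements that accompany the theorem in \cite{BL}, including the
realization of every idempotent, and show that existence is decided by
one explicit loop.

\paragraph{Sources of ideas.}
The fundamental groupoid of $S$ is a strict semi-monoidal category, and
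$a\alpha=\alpha a$ is the usual associativity condition for an idempotent
object in such a category. Our notation and style of calculation follow
Kock \cite{Kock}. The loop on which we test idempotence is a standard
generator of Thompson's group $F$ in the descriptions of Guba--Sapir
\cite{GS} and Fiore--Leinster \cite{FL}. Identity \eqref{eq:key} below is
the analogue of the relation $x_1=x_2$ that abelianizes $F$, and the link
between $F$ and idempotents up to conjugacy is the subject of
Freyd--Heller \cite{FH}. No result of these papers, or of \cite{BL}, is
used in our proofs.

\section{Lifts as paths}\label{sec:paths}

The pointwise product is well defined on homotopy classes and is
associative. Directly from the definitions, it satisfies the interchange
law
\begin{equation}\label{eq:interchange}
 (\sigma*\sigma')(\tau*\tau')=\sigma\tau*\sigma'\tau'.
\end{equation}
In particular, multiplication by a point distributes over $*$. Also, the
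factors of a product can be traversed one at a time, in either order:
for $\sigma:x\to x'$ and $\tau:y\to y'$,
\begin{equation}\label{eq:square}
 \sigma y*x'\tau=\sigma\tau=x\tau*\sigma y'.
\end{equation}

Besides path lifting, we use three standard facts
\cite[Section 1.3]{Hatcher}. Two paths in $\wS$ with the same initial
point have the same endpoint if and only if their projections are equal.
A continuous map $\wS^{\,n}\to S$ lifts uniquely to $\wS$ once its value
at one point is prescribed in the appropriate fibre. Deck transformations
act transitively on each fibre.

Let $\mu$ be a lift and $u\in\wS$. The \emph{path of $\mu$ at $u$} is the
projection to $S$ of the unique path from $u$ to $\mu(u,u)$.

\begin{lemma}
Let $u\in\wS$ be any point and put $a=p(u)$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item Each path $\alpha:a\to a^2$ is the path at $u$ of exactly one
lift $\mu$.
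\item This lift is associative if and only if $a\alpha=\alpha a$.
\item If $\eta$ is the projection of a path from $u$ to $v$, then the
path of $\mu$ at $v$ is $\bar\eta*\alpha*\eta\eta$.
\item If a lift $\mu'$ has the same path $\alpha$ at some point $u'$,
then a deck transformation $g$ satisfies $\mu'(gy,gz)=g\mu(y,z)$ for all
$y,z\in\wS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both $\mu$ and $\alpha$ amount to a choice of the point $\mu(u,u)$
in the fibre over $a^2$.

(ii) The two bracketings $\wS^{\,3}\to\wS$ lift the same map, so they
agree if and only if they agree at $(u,u,u)$. Let $\tilde\alpha$ be the
path from $u$ to $\mu(u,u)$. The paths $\mu(u,\tilde\alpha)$ and
$\mu(\tilde\alpha,u)$ both start at $\mu(u,u)$, and they end at the two
bracketings of $(u,u,u)$. These endpoints coincide if and only if the
projections $a\alpha$ and $\alpha a$ are equal.

(iii) Let $\tilde\eta$ be the path from $u$ to $v$. Its reverse, followed
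by $\tilde\alpha$ and then by $\mu(\tilde\eta,\tilde\eta)$, runs from $v$
to $\mu(v,v)$.

(iv) Choose $g$ with $gu=u'$. The lift $(y,z)\mapsto g^{-1}\mu'(gy,gz)$
has path $\alpha$ at $u$, so it equals $\mu$ by (i).
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

Fix $u\in p^{-1}(a)$. Cancelling the outer $\alpha$ and $\bar\alpha$ in
$\theta_\alpha(\theta_\alpha(\ell))=\theta_\alpha(\ell)$ shows that
\begin{equation}\label{eq:idem}
 \theta_\alpha\text{ is idempotent}
 \iff
 \theta_\alpha(\ell)\,a=\ell a\ \text{ for all }\ell\in\pi_1(S,a).
\end{equation}

\paragraph{(a), necessity.}
Let $\alpha$ be the path at $u$ of an associative lift, so that
$a\alpha=\alpha a$. By \eqref{eq:square} applied to the product
$\ell\alpha$,
\[
 \theta_\alpha(\ell)\,a
 =\alpha a*\ell a^2*\bar\alpha a
 =a\alpha*\ell a^2*a\bar\alpha
 =\ell a .
\]
Hence $\theta_\alpha$ is idempotent.

\paragraph{(a), sufficiency.}
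Suppose that $\theta_\alpha$ is idempotent, and consider the loop
$\ell=\alpha*a\alpha*\bar\alpha a*\bar\alpha$ at $a$. By
\eqref{eq:square} applied to $\alpha\alpha$, we have
$a\alpha=\alpha a*a^2\alpha*\bar\alpha a^2$. Substituting this into
$\ell$ gives the first line below, and the definitions of $\ell$ and
$\theta_\alpha$ give the second:
\begin{align*}
 \ell&=\alpha*\alpha a*\boxed{a^2\alpha}*\bar\alpha a^2*\bar\alpha a*\bar\alpha,\\
 \theta_\alpha(\ell)&=\alpha*\alpha a*\boxed{a\alpha a}*\bar\alpha a^2*\bar\alpha a*\bar\alpha.
\end{align*}
Only the boxed terms differ. Cancelling all the others in the equation
$\ell a=\theta_\alpha(\ell)\,a$ leaves
\begin{equation}\label{eq:key}
 a^2\alpha a=a\alpha a^2 .
\end{equation}
This says that the path $\omega=a\alpha a:a^3\to a^4$ commutes with $a$.
Therefore so does
\[
 \gamma=\omega*\omega a*\omega a^2:\ a^3\to a^6 .
\]
Putting $b=a^3$, we have a path $\gamma:b\to b^2$ with
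$b\gamma=\gamma b$. Parts (i) and (ii) of the Lemma, applied at a point
over $b$, give an associative lift.

\paragraph{(b).}
Let $\alpha$ and $\beta$ be the paths of $\mu$ and $\mu'$ at $u$. Both
commute with $a$. For $k\ge1$, call $\alpha a^k$ an \emph{$\alpha$-step}
and $\beta a^k$ a \emph{$\beta$-step}; both run from $a^{k+1}$ to
$a^{k+2}$. By \eqref{eq:square}, a pointwise product of two or more
factors, each $\alpha$ or $\beta$, is a concatenation of steps, one for
each factor. Applied to $\alpha\beta$, the same identity gives
\[
 \alpha a*\beta a^2=\beta a*\alpha a^2 .
\]
Multiplying by powers of $a$, we see that adjacent steps can be
exchanged. So a concatenation of steps depends only on its initial point
and the number of steps of each kind.

Now move $u$ along the lift of $\eta=\alpha*\beta\beta:a\to a^4$. By part
(iii) of the Lemma and \eqref{eq:interchange}, the path of $\mu$ at the
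new point is
\[
 \bar\eta*\alpha*\eta\eta
 =\overline{\beta\beta}*(\alpha\alpha*\beta\beta\beta\beta).
\]
The bracket consists of two $\alpha$-steps and four $\beta$-steps. Bring
two $\beta$-steps to the front, where they cancel
$\overline{\beta\beta}$. What remains is the path from $a^4$ with two
steps of each kind. This description is symmetric in $\alpha$ and
$\beta$, so $\mu'$ has the same path at the point obtained by moving $u$
along the lift of $\beta*\alpha\alpha$. Part (iv) of the Lemma provides
$g$. \qed

\section{Complements}\label{sec:complements}

\subsection*{The fundamental semigroup is well defined}

Bonzio and Loi show that $\Lambda(S,a)$ is closed under composition and
is independent of $a$ up to isomorphism. We have used neither fact, and
both follow quickly in the present notation.

For $\alpha,\beta:a\to a^2$, identity \eqref{eq:square} gives
$\ell a^2=a\bar\beta*\ell a*a\beta$. Hence
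$\theta_\alpha\circ\theta_\beta=\theta_{\alpha*\beta a*a\bar\beta}$.

For $\eta:a\to b$, the rule
$\alpha\mapsto\alpha'=\bar\eta*\alpha*\eta\eta$ is a bijection from paths
$a\to a^2$ to paths $b\to b^2$. If $\ell$ is a loop at $b$, then
$\eta\eta*\ell b*\bar\eta\bar\eta=(\eta*\ell*\bar\eta)\,a$ by
\eqref{eq:interchange}, and so
\begin{equation}\label{eq:transport}
 \theta_{\alpha'}(\ell)=\bar\eta*\theta_\alpha(\eta*\ell*\bar\eta)*\eta .
\end{equation}
Thus change of base point along $\eta$ conjugates $\Lambda(S,a)$ onto
$\Lambda(S,b)$.

\subsection*{Every idempotent is realized}

Fix $u\in p^{-1}(a)$. For $\ell\in\pi_1(S,a)$, let $g_\ell$ be the deck
transformation taking $u$ to the endpoint of the lift of $\ell$ from $u$.
The following supplement to the theorem is also due to Bonzio and Loi
\cite[Theorem 3.4 and Section 4]{BL}.

\begin{proposition}
For every idempotent $\theta_\beta\in\Lambda(S,a)$ there is an
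associative lift $\nu$ such that
$\nu(g_\ell v,w)=g_{\theta_\beta(\ell)}\,\nu(v,w)$ for all
$\ell\in\pi_1(S,a)$ and $v,w\in\wS$.
\end{proposition}

\begin{proof}
By the theorem an associative lift exists. Let $\alpha$ be its path at
$u$; we have seen that $\theta_\alpha$ is idempotent. Put
$\eta=\alpha*\bar\beta$ and $\alpha'=\bar\eta*\alpha*\eta\eta$. By the
Lemma, $\alpha'$ is the path of the same lift at some point over $a$.
So $a\alpha'=\alpha'a$, and $\alpha'$ is the path at $u$ of an
associative lift $\nu$.

Applying \eqref{eq:idem} to $\beta$ and then to $\alpha$, we get
\[
 (\eta*\ell*\bar\eta)\,a
 =\alpha a*(\bar\beta a*\ell a*\beta a)*\bar\alpha a
 =\alpha a*\ell a^2*\bar\alpha a
 =\ell a .
\]
Since $\bar\eta*\alpha=\beta$, formula \eqref{eq:transport} now gives
$\theta_{\alpha'}=\theta_\beta$. That is,
$\alpha'*\ell a=\theta_\beta(\ell)*\alpha'$. Lifted from $u$, the two
sides end at $\nu(g_\ell u,u)$ and $g_{\theta_\beta(\ell)}\,\nu(u,u)$.
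So the required identity holds at $(u,u)$, and hence everywhere by
uniqueness of lifts.
\end{proof}

\subsection*{One loop decides existence}

The proof also gives a test that requires no search through
$\Lambda(S,a)$. It is an explicit counterpart of the Freyd--Heller
criterion quoted in \cite[Lemma 5.1]{BL}.

\begin{proposition}
Let $\beta:a\to a^2$ be any path. An associative lift exists if and only
if the loop $t\mapsto a\,\beta(t)\,\beta(1-t)\,a$ at $a^5$ is
null-homotopic.
\end{proposition}

\begin{proof}
By \eqref{eq:square}, $\beta\bar\beta=a\bar\beta*\beta a$. The loop is
therefore $a^2\bar\beta a*a\beta a^2$, and it is trivial exactly when
$a^2\beta a=a\beta a^2$. This is \eqref{eq:key} for $\beta$, and the
argument following \eqref{eq:key} turns it into an associative lift.

Conversely, if an associative lift exists, some $\alpha:a\to a^2$
commutes with $a$. Applying \eqref{eq:square} to the products
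$(a\beta)\alpha$ and $\alpha(\beta a)$ gives
\[
 a^2\alpha*a\beta a^2
 =a\beta a*a^3\alpha
 =a\beta a*\alpha a^3
 =\alpha a^2*a^2\beta a .
\]
Cancelling $a^2\alpha=\alpha a^2$ leaves $a\beta a^2=a^2\beta a$.
\end{proof}

\end{document}
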